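\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\newtheorem*{thrmC}{Theorem C}
\newtheorem*{lemmH}{Lemma H}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand\BB[1]{B_{#1}^{+}}
\newcommand\can[1]{\Vert#1\Vert}
\newcommand\D{\Delta}
\newcommand\G{\mathcal{G}}
\newcommand\IS[1]{\mathsf{I}\Sigma_{#1}}
\newcommand\mc{\mathrm{mc}}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\s{\sigma}
\newcommand\Slow{\mathbf{Slow}}
\newcommand\Tot{\mathbf{Tot}}
\newcommand\WO{\mathbf{WO}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Phase transitions for braids with any number of strands}
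\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of the Friedman-style well-foundedness principle for the Dehornoy order on positive braids, for every number of strands and every nondecreasing primitive recursive bound on the Garside complexity. Over~$\IS1$, the principle holds if and only if a certain Hardy function is total or the bound satisfies an explicit inequality. This gives the thresholds for $\IS1$-provability on $n$~strands and for $\IS2$-provability on arbitrarily many strands, and establishes an extension conjectured by Carlucci, Dehornoy and Weiermann. We also extend their $\G_3$-sequences to all positive braids and find the exact strength of their termination.
\end{abstract}

\maketitle

The monoid~$\BB n$ of positive $n$-strand braids is well-ordered by the Dehornoy order~\cite{Dfb,Lve}. Its order type is $\Om_n=\om^{\om^{n-2}}$, and that of the union~$\BB\infty$ is $\Om_\infty=\om^{\om^\om}$~\cite{Bur}. Carlucci, Dehornoy and Weiermann~\cite{CDW} derived from this some true finitary statements that cannot be proved in the fragments $\IS1$ and~$\IS2$ of Peano arithmetic.

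Write $\can b$ for the Garside complexity of a positive braid~$b$. Following~\cite{CDW}, call a sequence $(b_0,b_1,\dots)$ \emph{$(k,f)$-simple} if $\can{b_t}\le k+f(t)$ holds for all~$t$. Let $\WO^n_f$ be the statement that, for each~$k$, the $(k,f)$-simple descending sequences in~$\BB n$ have bounded length. Let $\WO^\infty_f$ be $\forall n\,\WO^n_f$. (The bound has to depend on the number of strands of~$b_0$, in view of $\s_m>\dots>\s_1$.)

The main results of~\cite{CDW} concern three strands. The principle $\WO^3_f$ for $f(x)=\lfloor x^{1/h(x)}\rfloor$ is provable in~$\IS1$ when $h$ is the inverse of a fixed level of the Ackermann function, and unprovable when $h$ is the inverse of the Ackermann function itself. Moreover, $\IS1$ does not prove the termination of certain explicit descending sequences, the $\G_3$-sequences. The second result is given an analogue for~$\IS2$, restricted to a family of special braids. An extension of the first to~$\BB\infty$ is left as a conjecture \cite[Section~4.4]{CDW}, for lack of a way of counting the braids of bounded complexity in an initial segment. We know of no later progress on that conjecture; see~\cite{Dsu} for a survey.

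Here we treat every~$n$, and replace the comparison of particular functions by a criterion valid for all nondecreasing primitive recursive ones. Let $\Tot(\alpha)$ say that the Hardy function~$H_\alpha$ is total (see Appendix). Let $\rho_m$ be the exponential growth rate of~$\BB m$ with respect to complexity. It is an algebraic integer, with $\rho_2=1$, $\rho_3=2$, $\rho_4=3+\sqrt6$~\cite{Dhi}. Consider the sentences
\begin{align*}
\Slow^n_f&:\quad \forall k\,\exists x\ \bigl((f(x)+2)^k\,\rho_{n-1}^{\,f(x)}<x\bigr)\qquad(3\le n<\infty),\\
\Slow^\infty_f&:\quad \forall k\,\exists x\ \bigl(2^{k(f(x)+1)}<x\bigr),
\end{align*}
and put $f^*(x)=\max_{t\le x}f(t)$.

\begin{thrmA}
For $3\le n\le\infty$ and every primitive recursive~$f$, the system $\IS1$ proves
\[
\Tot(\Om_n)\vee\Slow^n_{f^*}\ \Longrightarrow\ \WO^n_f\ \Longrightarrow\ \Tot(\Om_n)\vee\Slow^n_f .
\]
In particular it proves that, if $f$ is nondecreasing, then $\WO^n_f$ is equivalent to $\Tot(\Om_n)\vee\Slow^n_f$.
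\end{thrmA}

The sentence $\Slow^n_f$ is what makes a pigeonhole argument succeed. So the theorem says that, as soon as that argument fails, the principle has the full strength allowed by the order type. This is sharper than~\cite{CDW} already for $n=3$. Monotonicity cannot be dropped from the equivalence (Remark~\ref{R:Monotone}). For finite~$n$, we also determine the maximal length of the sequences, up to a polynomial change of~$k$ (Corollary~\ref{C:Length}).

The thresholds can be read off from Theorem~A. Logarithms are in base~$2$ unless specified. For a function~$h$ with positive integer values, put $f_{n,h}(x)=0$ for $x<4$ and, for $x\ge4$,
\[
f_{n,h}(x)=
\begin{cases}
\lfloor x^{1/h(x)}\rfloor&\text{for $n=3$},\\
\max\bigl(0,\ \lfloor\log_{\rho_{n-1}}x\rfloor-h(x)\lfloor\log\log x\rfloor\bigr)&\text{for $4\le n<\infty$},\\
\lfloor(\log x)/h(x)\rfloor&\text{for $n=\infty$}.
\end{cases}
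\]

\begin{thrmB}
Let $3\le n\le\infty$ and $\alpha<\varepsilon_0$, and let $f=f_{n,h}$ with $h=1+H_\alpha^{-1}$. Then $\WO^n_f$ is equivalent over~$\IS1$ to $\Tot(\min(\alpha,\Om_n))$. Hence:

$(i)$ $\WO^n_f$ is provable in~$\IS1$ if and only if $\alpha<\om^\om$;

$(ii)$ for $n=\infty$, it is provable in~$\IS2$ if and only if $\alpha<\om^{\om^\om}$.
\end{thrmB}

Point~$(ii)$ is the conjectured extension. For $4\le n<\infty$ the transition takes place in a second-order term, and the leading constant is given by the growth rate of~$\BB{n-1}$, not by that of~$\BB n$.

Finally, we observe that the rule defining $\G_3$-sequences has a description that uses no normal form. It therefore defines a \emph{$\G$-sequence} from every positive braid.

\begin{thrmC}
For $3\le n\le\infty$, the finiteness of all $\G$-sequences starting in~$\BB n$ is equivalent over~$\IS1$ to $\Tot(\Om_n)$. For $n=\infty$ it is thus true but unprovable in~$\IS2$.
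\end{thrmC}

The strategy of counting on one side and dilating a long sequence on the other is that of Weiermann~\cite{Wei} and of~\cite{CDW}. The new ingredients are two results about braids. The first is an order embedding into~$\BB n$ of the finite sequences of \emph{arbitrary} elements of~$\BB{n-1}$, at a constant cost in complexity per entry. The second is an upper bound for the growth of initial segments which shows that this embedding is essentially optimal. Both come from the action of~$B_n$ on the cosets of~$B_{n-1}$. Neither needs an explicit enumeration of the divisors of~$\D_n^\ell$, which was the tool used for three strands.

Section~\ref{S:Context} collects what we need about braids. Section~\ref{S:Long} contains the embedding and the bounds on descending sequences in terms of Hardy functions. The counting result and the proofs of Theorems A and~B are in Section~\ref{S:Transition}, and Theorem~C is proved in Section~\ref{S:Game}. The facts about ordinals are gathered in an appendix.

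\section{Braids, complexity and order}\label{S:Context}

We first fix notation and establish some estimates on the number of braids of given complexity. We then introduce the ordered set on which the later arguments take place.

\subsection{Garside complexity}

The group~$B_n$ and the monoid~$\BB n$ are generated by $\s_1,\dots,\s_{n-1}$, with $\s_i\s_j=\s_j\s_i$ for $|i-j|\ge2$ and $\s_i\s_j\s_i=\s_j\s_i\s_j$ for $|i-j|=1$. The length of a positive braid~$b$ is denoted by~$|b|$. Put $\D_1=1$ and $\D_n=\s_1\cdots\s_{n-1}\D_{n-1}$. We use the following standard facts~\cite{ElM,Dhi}.

Conjugation by~$\D_n$ exchanges $\s_i$ and~$\s_{n-i}$, so $\D_n^2$ is central. The left and right divisors of~$\D_n$ coincide, and these $n!$ braids are called \emph{simple}. They are the positive braids in which any two strands cross at most once. The \emph{complexity}~$\can b$ of $b\in\BB n$ is the least~$\ell$ such that $b$ is a product of $\ell$~simple braids or, equivalently, a left divisor of~$\D_n^\ell$. It does not depend on~$n$, it is subadditive, and $\can b\le|b|\le n^2\can b$.

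A pair $(s,s')$ of simple braids is \emph{normal} if every generator dividing~$s'$ on the left divides~$s$ on the right. Multiplication is a bijection from the sequences of $j$~nontrivial simple braids in which all consecutive pairs are normal onto the braids of complexity~$j$.

For $m\ge2$, let $M_m$ be the $0$--$1$ matrix of the normality relation on nontrivial simple $m$-braids, and let $\rho_m$ be its spectral radius. As $M_m$ is a principal submatrix of~$M_{m+1}$, we have $\rho_m\ge\rho_3=2$ for $m\ge3$. Let $d_m(j)$ be the number of braids of complexity~$j$ in~$\BB m$, and $D_m(\ell)=\sum_{j\le\ell}d_m(j)$. Clearly $\ell<D_m(\ell)\le(m!)^\ell$ for $m\ge2$.

\begin{lemm}\label{L:Growth}
$(i)$ For each $m\ge2$ there is~$c$ such that $d_m(j)\ge\rho_m^j$ and $D_m(j)\le(j+2)^c\rho_m^j$ hold for all~$j$.

$(ii)$ For $m\ge3k\ge3$, we have $d_m(j)\ge2^{kj}$.

$(iii)$ For $1\le i<n$, we have $D_i(\ell)\,D_{n-i}(\ell)\le D_{n-1}(\ell)$.
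\end{lemm}

\begin{proof}
$(i)$ We have $d_m(0)=1$ and $d_m(j)=\mathbf1^{T}M_m^{j-1}\mathbf1$ for $j\ge1$, where $\mathbf1$ is the all-ones vector. The upper bound follows from the Jordan form and $\rho_m\ge1$. By the Perron--Frobenius theorem, there is a nonnegative eigenvector~$v$ for~$\rho_m$ with largest entry~$1$. The row of that entry gives $\rho_m\le\mathbf1^Tv$. Hence $d_m(j)\ge\mathbf1^TM_m^{j-1}v\ge\rho_m^j$.

$(ii)$ Place side by side $k$ braids of~$\BB3$ of complexity~$j$. The result is a product of $j$~simple braids. It is not a product of fewer, because deleting strands preserves simplicity. So $d_m(j)\ge d_3(j)^k\ge2^{kj}$.

$(iii)$ Let $u=s_1\cdots s_\ell\in\BB i$ and $v=s'_1\cdots s'_\ell\in\BB{n-i}$, with simple factors. Thicken the strand of~$u$ starting at position~$1$ into a tube, and put~$v$ in the tube, with $s'_j$ at the level of~$s_j$. We get a positive braid on $n-1$ strands. At each level two strands cross at most once, so its complexity is at most~$\ell$. Both $u$ and~$v$ are recovered from it by deleting strands.
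\end{proof}

\subsection{The braid order}

A braid is \emph{$\s_i$-positive} if it is represented by a word in $\s_1^{\pm1},\dots,\s_{i-1}^{\pm1},\s_i$ in which $\s_i$ occurs. One writes $b<b'$ if $b^{-1}b'$ is $\s_i$-positive for some~$i$.

\begin{thrm}\label{T:Order}
$(i)$ \cite{Dfb} A $\s_i$-positive braid is nontrivial, and for $b\ne1$ in~$B_n$, one of $b,b^{-1}$ is $\s_i$-positive for some $i<n$. Thus $<$ is a left-invariant linear order.

$(ii)$ \cite{Lve,Wie} For all braids $u,v$ and all~$i$, we have $uv<u\s_iv$.
\end{thrm}

It follows directly from~$(i)$ that $\BB n$ is an initial segment of~$\BB\infty$, that $b\s_1$ is the immediate successor of~$b$, and that $\can b\le k$ implies $b\le\D_n^k$ for $b\in\BB n$.

\begin{rema}
As in~\cite{CDW}, we regard the elementary theory of braids as available in~$\IS1$. We need only the facts quoted so far in this section, which have finitary proofs (for the order, see \cite{DDRW,Wie}). With the usual algorithms for the normal form and the order, they are true $\Pi_1$~sentences. Taking them as axioms would therefore change no class of provably total functions, so the unprovability results do not depend on this convention. We avoid Burckel's description of the order, whose proof uses transfinite induction. The constructions below are primitive recursive, and the inductions are on primitive recursive properties. The number~$\rho_m$ occurs only for fixed~$m$, and is handled by computing in a fixed number field.
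\end{rema}

\subsection{A chain of cosets}\label{SS:Chain}

Fix $n\ge3$ and write $\D=\D_n$. Order the left cosets of~$B_{n-1}$ in~$B_n$ by declaring $bB_{n-1}<b'B_{n-1}$ when $b^{-1}b'$ is $\s_{n-1}$-positive. By Theorem~\ref{T:Order}$(i)$, this is a linear order, preserved by the left action of~$B_n$. Let $z_0$ be the coset~$B_{n-1}$. Then $bz_0<b'z_0$ implies $b<b'$.

Define generators $a_1,a_2,\dots$ by $a_j=\s_{n-j}$ for $j<n$ and $a_{j+n-1}=\D a_j\D^{-1}$. They form the zigzag $\s_{n-1},\dots,\s_1,\s_1,\dots,\s_{n-1},\s_{n-1},\dots$, which also occurs in~\cite{Dho}. Put $z_j=a_jz_{j-1}$. The definition of~$\D$ gives $z_{n-1}=\D z_0$, and hence $z_{j+n-1}=\D z_j$ for all~$j$.

\begin{lemm}\label{L:Chain}
We have $z_0<z_1<z_2<\cdots$, and $bz_j\ge z_j$ for all $b\in\BB n$ and $j\ge0$. Moreover $\s_{n-1}z_2=z_2$.
\end{lemm}

\begin{proof}
Put $g_p=\s_p\cdots\s_{n-1}$ and $g_n=1$, so that $z_{n-p}=g_pz_0$. The braid relations give $\s_ig_p=g_p\s_{i-1}$ for $p<i<n$. Therefore, for $p<n$,
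\[
g_{p+1}^{-1}g_p=g_p(\s_p\cdots\s_{n-2})^{-1}.
\]
This braid is $\s_{n-1}$-positive, so $z_0<\dots<z_{n-1}$.

Let $z=g_pz_0$. If $i<p-1$, then $\s_i$ commutes with~$g_p$ and fixes~$z_0$, so it fixes~$z$. If $i>p$, it fixes~$z$ by the relation above; this includes the last assertion. If $i=p-1$, then $\s_iz=g_{p-1}z_0>z$. If $i=p$, applying~$\s_p$ to $g_{p+1}z_0<z$ gives $z<\s_pz$. Thus $\s_iz_j\ge z_j$ for all~$i$ and all $j\le n-1$.

Both results extend to all~$j$ by applying powers of~$\D$. As the action preserves the order, the second one extends from generators to positive braids.
\end{proof}

\section{Long descending sequences in $\BB n$}\label{S:Long}

In this section we compare the lengths of descending sequences in~$\BB n$ with the function $T_{\Om_n}(x)=H_{\Om_n}(x)-x$, in both directions. The notation $\mc(\alpha)$, the $x$-descent of an ordinal and Lemma~H are in the Appendix.

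\subsection{An embedding}

Finite sequences of braids are compared in the $\mathtt{ShortLex}$ order: first by length, then lexicographically from the left. The \emph{weight} of a sequence is the sum of the complexities of its entries. The next result plays the role of the skew product of \cite[Section~4.1]{CDW}, whose compatibility with the order is established there for special braids.

\begin{prop}\label{P:Embedding}
For $n\ge3$ there is a strictly increasing map $(u_1,\dots,u_p)\mapsto\langle u_1,\dots,u_p\rangle$ from the finite sequences in~$\BB{n-1}$ to~$\BB n$ that satisfies
\[
\can{\langle u_1,\dots,u_p\rangle}\le\can{u_1}+\dots+\can{u_p}+3np
\quad\text{and}\quad
\langle u_1,\dots,u_p\rangle\le\D_n^{2np}.
\]
\end{prop}

\begin{proof}
We use a ping-pong argument on the cosets of Section~\ref{SS:Chain}. For sets of cosets, $Y<Y'$ means that every element of~$Y$ is below every element of~$Y'$. Put
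\[
\s=\s_{n-1},\qquad\delta=\s_1\cdots\s_{n-2},\qquad\tau=\s\delta^{-1},
\]
and consider the intervals
\[
I=[z_0,z_1),\qquad W=\s I=[z_1,\s z_1),\qquad V=\tau^{n-3}W.
\]
By Lemma~\ref{L:Chain}, we have $z_1<\s z_1<\s z_2=z_2\le z_{n-1}$. As $\delta I=[z_0,z_{n-1})$, we get $W\subseteq\delta I$, whence $\tau W\subseteq W$.

\emph{Step 1: $u<u'$ in~$B_{n-1}$ implies $uV<u'V$.} It suffices to prove $V<vV$ when $v$ is $\s_i$-positive with $i\le n-2$. The group~$B_{n-2}$ commutes with~$\s$ and fixes~$z_0$, so it fixes $z_1$ and~$\s z_1$. On the other hand, $z\ge z_1$ implies $\s_{n-2}z\ge z_2>\s z_1$. Hence $W<vW$ holds whenever $v$ is $\s_{n-2}$-positive.

Now $\tau^{-1}\s_l\tau=\delta\s_l\delta^{-1}=\s_{l+1}$ for $l\le n-3$. So, if $v$ is $\s_i$-positive and $j=n-2-i$, then $\tau^{-j}v\tau^j$ is $\s_{n-2}$-positive, and $\tau^jW<v\tau^jW$ follows. Since $j\le n-3$, we have $V\subseteq\tau^jW$, and therefore $V<vV$.

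\emph{Step 2: returning to~$I$.} Let $u\in\BB{n-1}$. It fixes $\D^2z_0=z_{2n-2}$, and $uz_1\ge z_1$ by Lemma~\ref{L:Chain}. Hence $uV\subseteq uW\subseteq[z_1,\D^2z_0)$. Moreover
\[
\delta\,[z_1,\D^2z_0)=[\D z_0,\D^2z_0)=\D\,[z_0,z_{n-1})=\D\delta I.
\]
Put $\theta(u)=\delta^{-1}\D^{-1}\delta\cdot u\cdot\tau^{n-3}\s$. Then $\theta(u)I=\delta^{-1}\D^{-1}\delta\,uV$. So $\theta(u)I\subseteq I$ and, by Step~1, $u<u'$ implies $\theta(u)I<\theta(u')I$. It follows that $\theta(u_1)\cdots\theta(u_p)z_0$ lies in~$I$ and, for fixed~$p$, increases strictly with $(u_1,\dots,u_p)$.

\emph{Step 3: positivity.} As $\D^2$ is central, we have
\[
\D^{2n-4}\theta(u)=(\delta^{-1}\D)\,\delta\cdot u\cdot\bigl(\s\,(\delta^{-1}\D)\,\D\bigr)^{n-3}\s .
\]
The braids $\delta$ and $\delta^{-1}\D$ are simple, so this is a positive braid of complexity at most $\can u+3n-6$. Define
\[
\langle u_1,\dots,u_p\rangle=\D^{(2n-4)p}\,\theta(u_1)\cdots\theta(u_p).
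\]
This braid is positive and satisfies the complexity bound. It sends~$z_0$ into $\D^{(2n-4)p}I$. Since $I\subseteq[z_0,\D z_0)$, shorter sequences give smaller braids, and the second bound holds. Sequences of equal length are covered by Step~2.
\end{proof}

For instance, $n=3$ gives $\langle\s_1^e\rangle=\s_2\s_1^{e+2}\s_2$. Iterating the construction embeds ordinals.

\begin{lemm}\label{L:Ordinals}
For $n\ge2$ there is a strictly increasing map $e_n:\Om_n\to\BB n$ with $\can{e_n(\alpha)}\le3n(\mc(\alpha)+2)^{n-1}$.
\end{lemm}

\begin{proof}
Put $e_2(j)=\s_1^j$. For $n\ge3$ we have $\Om_n=\Om_{n-1}^\om$. Write $\alpha<\Om_n$ in base~$\Om_{n-1}$ as $\Om_{n-1}^{p-1}\alpha_1+\dots+\alpha_p$ with $\alpha_1\ne0$ (and $p=0$ for $\alpha=0$). Put $e_n(\alpha)=\langle e_{n-1}(\alpha_1),\dots,e_{n-1}(\alpha_p)\rangle$. This map is strictly increasing.

Let $x=\mc(\alpha)$. Each exponent in the Cantor normal form of~$\alpha$ has the form $\om^{n-3}i+\eta$ with $i\le x$, $\eta<\om^{n-3}$ and $\mc(\eta)\le x$. Hence $p\le x+1$, and all digits satisfy $\mc(\alpha_j)\le x$. By induction,
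\[
\can{e_n(\alpha)}\le3n(x+1)\bigl((x+2)^{n-2}+1\bigr)\le3n(x+2)^{n-1}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Here is the main construction. It makes no assumption of monotonicity on~$f$.

\begin{prop}\label{P:Lower}
There is a primitive recursive function $K(n,k,r)$, polynomial in $k,r$ for fixed~$n$, with the following property. Let $n\ge3$, and let $\rho\ge1$ satisfy $d_{n-1}(j)\ge\rho^j$ for all~$j$. Assume $m\le T_{\Om_n}(r)$ and
\begin{equation}\label{E:Fast}
t\le(f(t)+2)^k\rho^{f(t)}\quad\text{for all $t<m$}.
\end{equation}
Then $\BB n$ contains a $(K(n,k,r),f)$-simple descending sequence of length~$m$.
\end{prop}

\begin{proof}
Put
\[
A=3n(r+2)(n+r+3)^n,\qquad E=A\,(2A(n+1))^n,\qquad q=k+A+1.
\]
We build a lexicographically descending list of tuples of elements of~$\BB{n-1}$, dilate it twice, and then apply Proposition~\ref{P:Embedding}.

\emph{Step 1: a long list.} Let $\gamma_0>\dots>\gamma_{m-1}$ be the first terms of the $r$-descent of~$\Om_n$. Then $\gamma_0=\Om_{n-1}^r$ and $\mc(\gamma_j)\le n+r+j$. Write $\gamma_j$ in base~$\Om_{n-1}$ with exactly $r+1$ digits, allowing leading zeros, and apply~$e_{n-1}$ to each digit. We obtain $(r+1)$-tuples $U_0>\dots>U_{m-1}$. By Lemma~\ref{L:Ordinals}, the weight of~$U_j$ is at most $3n(r+1)(n+r+j+2)^n$.

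\emph{Step 2: first dilation.} Consider all tuples $(U_j,v)$ with $j<m$, $v\in\BB{n-1}$ and $\can v\le(j+1)^n$. List them in decreasing order as $V_0>V_1>\cdots$. There are at least~$m$ of them. If $V_y$ begins with~$U_j$, then its weight is at most $A(j^n+1)$, and $y\ge\sum_{i=1}^jD_{n-1}(i^n)$. This implies
\begin{equation}\label{E:Cheap}
\rho^{j^n}\le y+2\qquad\text{and}\qquad Aj^n\le y/2+E.
\end{equation}
Indeed, the first inequality is trivial for $j=0$ and otherwise follows from $D_{n-1}(j^n)\ge\rho^{j^n}$. The second is trivial for $j\le2A(n+1)$ and otherwise follows from $y\ge\sum_{i\le j}i^n\ge j^{n+1}/(n+1)$.

\emph{Step 3: second dilation.} With $y$ and~$j$ as above, put $s=y-Aj^n+E+8q^2$. By~\eqref{E:Cheap}, we have $s\ge(y+2)/2$ and $s\ge8q^2$, so $(s/2q)^2\ge y+2$. Let \emph{block~$y$} consist of the tuples $(V_y,u_0,\dots,u_{2q})$ with $u_i\in\BB{n-1}$ and $\sum\can{u_i}=s$. Using~\eqref{E:Cheap} again, we see that its size is at least
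\begin{equation}\label{E:Block}
\binom{s+2q}{2q}\rho^s\ \ge\ (y+2)^q\rho^{\,y-Aj^n}\ \ge\ (y+2)^{q-A}\rho^y\ >\ (y+2)^k\rho^y.
\end{equation}
Each of its members has length $r+2q+3$ and weight at most $y+A+E+8q^2$.

List the members of all blocks in decreasing order, so that block~$0$ comes first, then block~$1$, and so on. Let $b_0>\dots>b_{m-1}$ be the images of the first $m$ of them under the map of Proposition~\ref{P:Embedding}. If $b_t$ comes from block~$y$, then $\can{b_t}\le K+y$, where
\[
K=A+E+8q^2+3n(r+2q+3).
\]
If we had $y>f(t)$, the whole of block~$f(t)$ would precede position~$t$, and \eqref{E:Block} would contradict~\eqref{E:Fast}. Hence $y\le f(t)$, and the sequence is $(K,f)$-simple.
\end{proof}

\subsection{The upper bound}

The bound in the other direction combines known ideas. Laver~\cite{Lve} deduced well-foundedness from Theorem~\ref{T:Order}$(ii)$ and Higman's lemma. The ordinal analysis of that lemma goes back to de~Jongh and Parikh~\cite{JoP}, and we follow the method of residuals as used by Schmitz and Schnoebelen~\cite{ScS}. We give the argument because we need it inside~$\IS1$.

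\begin{prop}\label{P:Upper}
For each primitive recursive~$f$ there is~$d$ for which $\IS1$ proves the following. Let $n\ge3$, $k\ge\max(n,d)$ and $x>n+k+n^2(k+f(0))$. If $\BB n$ contains a $(k,f)$-simple descending sequence of length~$m$, then $m\le T_{\Om_n}(x)$ and $m\le T_{\Om_\infty}(x)$.
\end{prop}

\begin{proof}
Represent the entries by words $w_0,\dots,w_{m-1}$ on $\Sigma=\{\s_1,\dots,\s_{n-1}\}$. Then $|w_t|\le n^2(k+f(t))$. By Theorem~\ref{T:Order}$(ii)$, no~$w_t$ is a (scattered) subword of a later word.

A \emph{pattern} is a regular expression $P=u_0A_1^*u_1\cdots A_p^*u_p$, where $p\ge0$, the~$u_i$ are words, and the~$A_i$ are nonempty subsets of~$\Sigma$. Let $o(P)$ be the natural sum of the ordinals $\om^{|A_i|-1}$.

Suppose that $w=u_0v_1u_1\cdots v_pu_p$ with $v_i\in A_i^*$, and that $w'=u_0v'_1u_1\cdots v'_pu_p$ with $v'_i\in A_i^*$ does not have~$w$ as a subword. Then some $v_i=c_1\cdots c_l$, the $c_j$ being letters, is not a subword of~$v'_i$. Matching its letters greedily, we find $j$ with $1\le j\le l$ and
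\[
v'_i\in(A_i\setminus\{c_1\})^*c_1\cdots(A_i\setminus\{c_{j-1}\})^*c_{j-1}(A_i\setminus\{c_j\})^*.
\]
Substitute this expression for~$A_i^*$ in~$P$, and erase the factors~$\emptyset^*$. As $i$ and~$j$ vary, we obtain at most~$|w|$ patterns~$P'$, which together cover all such words~$w'$. Each satisfies $o(P')<o(P)$ and has at most $p+|w|$ stars.

Start from the list consisting of the pattern~$\Sigma^*$. At stage~$t$, choose a pattern of the list that contains~$w_t$, and replace it by the patterns just described for $w=w_t$. Inductively, the list still covers all later words. Let $\alpha_t$ be the natural sum of the $\om^{o(P)}$ over the list after stage~$t$. The initial list has value~$\Om_n$, so $\Om_n>\alpha_0>\dots>\alpha_{m-1}$. The number of patterns, and the number of stars in each, are at most $1+\sum_{s\le t}|w_s|$. Therefore
\[
\mc(\alpha_t)\le n+n^2\sum_{s\le t}(k+f(s))\le g(k+t),
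\]
where $g(y)=y+y^2\sum_{s\le y}(y+f(s))$. Lemma~H$(iii)$ gives the result.
\end{proof}

\section{Counting and phase transitions}\label{S:Transition}

We now show that the hypothesis~\eqref{E:Fast} cannot be essentially weakened, by counting the braids available to a descending sequence. Theorems A and~B will follow.

\subsection{The growth of initial segments}

Let $N_n(k,\ell)$ be the number of braids $b\in\BB n$ with $b\le\D_n^k$ and $\can b\le\ell$. For $n=3$ it is computed in \cite[Section~3.3]{CDW}.

\begin{prop}\label{P:Counting}
For each $n\ge3$ there is~$C$ such that, for $k,\ell\ge0$ and $p\ge1$,
\[
N_n(k,\ell)\le(\ell+2)^{C(k+1)}\rho_{n-1}^\ell,
\qquad
N_n(2np,\ell+3np)\ge\binom{\ell+p-1}{p-1}\rho_{n-1}^\ell.
\]
\end{prop}

\begin{proof}
For the second inequality, apply Proposition~\ref{P:Embedding} to the $p$-tuples of weight~$\ell$, and use Lemma~\ref{L:Growth}$(i)$.

For the first, write a braid~$b$ counted by $N_n(k,\ell)$ as a product of $\ell$~simple braids, and choose a positive word for each factor. Scan the factors from right to left. Mark the first one that contains the letter~$a_1$, then the first subsequent one that contains~$a_2$, and so on. By Lemma~\ref{L:Chain}, every positive word maps $\{z\mid z\ge z_j\}$ into itself, and one containing~$a_{j+1}$ maps it into $\{z\mid z\ge z_{j+1}\}$. So, if $r$~factors get marked, then $bz_0\ge z_r$. But $b\le\D_n^k$ gives $bz_0\le z_q$ with $q=(n-1)k$. Hence $r\le q$. Adding trivial factors if necessary, we obtain
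\[
b=v_qs_q\cdots v_1s_1v_0,
\]
where each~$s_j$ is simple, $v_j$ is a product of $\ell_j$~simple braids avoiding the letter~$a_{j+1}$, and $\sum\ell_j\le\ell$.

If $a_{j+1}=\s_i$, then $v_j$ consists of an $i$-braid and an $(n-i)$-braid side by side, each of complexity at most~$\ell_j$. By Lemma~\ref{L:Growth}$(iii)$ and~$(i)$, there are at most $D_{n-1}(\ell_j)\le(\ell+2)^c\rho_{n-1}^{\ell_j}$ choices for it. Summing over the $s_j$ and the~$\ell_j$ yields
\[
N_n(k,\ell)\le(n!)^q(\ell+1)^{q+1}(\ell+2)^{c(q+1)}\rho_{n-1}^\ell,
\]
which is a bound of the required form.
\end{proof}

\begin{coro}\label{C:Pigeon}
For each $n\ge3$ and each~$f$ there is a polynomial~$R$ with the following property. If $y=f^*(x)$ satisfies $(y+2)^{R(k)}\rho_{n-1}^y<x$, then every $(k,f)$-simple descending sequence in~$\BB n$ has length at most~$x$.
\end{coro}

\begin{proof}
Let $k_0=k+f(0)$. All entries of such a sequence are at most~$\D_n^{k_0}$, since the first one is. If there are more than $x$~entries, then
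\[
x<N_n(k_0,k+y)\le(k+y+2)^{C(k_0+1)}\rho_{n-1}^{k+y}.
\]
We have $k+y+2\le(y+2)^{k+1}$ and $\rho_{n-1}\le n!\le2^{n^2}$. So we can take $R(k)=C(k_0+1)(k+1)+n^2k$.
\end{proof}

\subsection{The criterion}

All the ingredients are now available.

\begin{proof}[Proof of Theorem~A]
We argue in~$\IS1$. A $(k,f)$-simple sequence remains so when $k$ is increased. Hence, by Proposition~\ref{P:Upper}, $\Tot(\Om_n)$ implies $\WO^n_f$, both for finite~$n$ and for $n=\infty$.

Let $n$ be finite. By Corollary~\ref{C:Pigeon}, $\Slow^n_{f^*}$ implies $\WO^n_f$. Assume now that $\WO^n_f$ holds and $\Slow^n_f$ fails. Then, for some~$k$, condition~\eqref{E:Fast} holds with $\rho=\rho_{n-1}$ for every~$m$. Given~$r$, choose~$m$ such that $\BB n$ has no $(K(n,k,r),f)$-simple descending sequence of length~$m$. By Lemma~\ref{L:Growth}$(i)$ and Proposition~\ref{P:Lower}, the $r$-descent of~$\Om_n$ has fewer than $m$~terms. This proves $\Tot(\Om_n)$.

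It remains to treat the infinite case. Assume $\Slow^\infty_{f^*}$, and let $n$ and~$k$ be given. There is~$x$ such that $y=f^*(x)$ satisfies
\[
D_n(k+y)\le(n!)^{k+y}\le2^{n^2(k+1)(y+1)}<x.
\]
So no $(k,f)$-simple descending sequence in~$\BB n$ has length~$x$, and $\WO^\infty_f$ holds.

Finally, assume that $\WO^\infty_f$ holds and $\Slow^\infty_f$ fails. Then, for some $k\ge1$, condition~\eqref{E:Fast} holds with $\rho=2^k$ for every~$m$. By Lemma~\ref{L:Growth}$(ii)$, Proposition~\ref{P:Lower} applies with this~$\rho$ to all $n>3k$. As above, it yields $\Tot(\Om_n)$ for these~$n$, hence for all finite~$n$ by Lemma~H$(ii)$. Since $\Om_\infty[x]=\Om_{x+2}$, we obtain $\Tot(\Om_\infty)$.
\end{proof}

The same estimates give a purely combinatorial statement.

\begin{coro}\label{C:Length}
Let $3\le n<\infty$ and let $f$ be nondecreasing and primitive recursive. Let $L(k)$ be the maximal length of a $(k,f)$-simple descending sequence in~$\BB n$, and put
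\[
M(k)=\min\bigl(\{T_{\Om_n}(k)\}\cup\{x\mid(f(x)+2)^k\rho_{n-1}^{f(x)}<x\}\bigr).
\]
Then some polynomial~$Q$ satisfies $M(k)\le L(Q(k))$ and $L(k)\le M(Q(k))$ for all~$k$.
\end{coro}

\begin{proof}
Proposition~\ref{P:Lower} with $r=k$ and $m=M(k)$ gives $M(k)\le L(K(n,k,k))$. Corollary~\ref{C:Pigeon}, and Proposition~\ref{P:Upper} applied to $k+n+d$, give $L(k)\le M(k')$ for all~$k'$ above a polynomial in~$k$. As $L$ is nondecreasing, any large enough~$Q$ works.
\end{proof}

\begin{rema}\label{R:Monotone}
Without monotonicity, the equivalence of Theorem~A need not be provable. Put $t_j=2^{4^j}$, and let $f(t_j)=2^j$ and $f(t)=t^4$ for all other~$t$. Then $\IS1$ proves $\Slow^n_f$. On the other hand, take the tuples~$U_j$ from the proof of Proposition~\ref{P:Lower}, and put
\[
b_{t_j}=\langle U_j,\s_1,1\rangle,\qquad b_t=\langle U_j,1,\s_1^{t_{j+1}-t}\rangle\quad\text{for $t_j<t<t_{j+1}$},
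\]
with $b_1=b_2\s_1$ and $b_0=b_2\s_1^2$. This sequence is descending. We have $t_{j+1}=t_j^4$, and the weight of~$U_j$ is at most $2^j$ plus a primitive recursive function of $n$ and~$r$. So the sequence is $(k,f)$-simple for some~$k$ depending only on $n$ and~$r$. Thus $\WO^n_f$ implies $\Tot(\Om_n)$, and it is not provable in~$\IS1$.
\end{rema}

\subsection{Threshold functions}

A first consequence of Theorem~A is the value of the critical constant.

\begin{coro}
Let $4\le n<\infty$, let $\mu>1$ be rational, and let $f(x)=\lfloor\log_\mu(x+1)\rfloor$. If $\mu>\rho_{n-1}$, then $\IS1$ proves $\WO^n_f$. Otherwise, $\WO^n_f$ is equivalent over~$\IS1$ to $\Tot(\Om_n)$.
\end{coro}

\begin{proof}
We have $\mu^{f(x)}\le x+1<\mu^{f(x)+1}$. So $\IS1$ proves $\Slow^n_f$ in the first case and refutes it in the second.
\end{proof}

For four strands, the critical base is~$2$. Theorem~B is a special case of the following finer result, which also contains the phase transition of~\cite{CDW} for $n=3$.

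\begin{prop}\label{P:Threshold}
Let $3\le n\le\infty$, and let $h\ge1$ be primitive recursive and, provably in~$\IS1$, nondecreasing. Put $f=f_{n,h}$. Then $\IS1$ proves that $\WO^n_f$ holds if and only if $\Tot(\Om_n)$ holds or $h$ is unbounded.
\end{prop}

\begin{proof}
By Theorem~A, it suffices to show that $\Slow^n_f$ fails if $h$ is bounded, and that $\Slow^n_{f^*}$ holds if $h$ is unbounded. For $4\le n<\infty$, write $\rho=\rho_{n-1}$, and recall that $\rho\ge2$.

Assume $h\le c$, and let $x$ be large. For $n=3$ we have $x\le(f(x)+2)^c$, and for $n=\infty$ we have $x\le2^{c(f(x)+1)}$. For $4\le n<\infty$ we have
\[
x\le\rho\,(\log x)^{c\log\rho}\,\rho^{f(x)}\qquad\text{and}\qquad\log x\le(f(x)+2)^2.
\]
In each case there is~$k$ for which the inequality in $\Slow^n_f$ fails for all large~$x$. After increasing~$k$, it fails for all~$x$.

Assume that $h$ is unbounded. Given~$k$, put $c=k+1$, and define $F(x)$ to be
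\[
x^{1/c},\qquad\log_\rho x-c\log\log x+c,\qquad(\log x)/c,
\]
for $n=3$, $4\le n<\infty$ and $n=\infty$ respectively. Eventually $h\ge c$, hence $f\le F$. As $F$ is eventually increasing and tends to infinity, we also have $f^*(x)\le F(x)$ for large~$x$. The left-hand side of the inequality in $\Slow^n_{f^*}$ is then at most
\[
(x^{1/c}+2)^k,\qquad\frac{\rho^c(\log x+c+2)^k}{(\log x)^c}\,x,\qquad2^kx^{k/c},
\]
respectively. Each of these is less than~$x$ for large~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The function $h=1+H_\alpha^{-1}$ is primitive recursive and nondecreasing, and its unboundedness is equivalent to $\Tot(\alpha)$; see Appendix. By Proposition~\ref{P:Threshold}, $\WO^n_f$ is equivalent to $\Tot(\Om_n)\vee\Tot(\alpha)$. By Lemma~H$(ii)$, this is equivalent to $\Tot(\min(\alpha,\Om_n))$. Points $(i)$ and~$(ii)$ follow from the description of the Hardy functions that are provably total in $\IS1$ and~$\IS2$.
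\end{proof}

\section{$\G$-sequences from arbitrary braids}\label{S:Game}

The sequences of \cite[Section~4]{CDW} start from special braids, because their analysis uses an explicit formula for an ordinal rank. (An alternative construction, based on Burckel's normal form, is also mentioned there.) With Theorem~A, no such formula is needed.

\subsection{An intrinsic rule}

The following definition is modelled on the way fundamental sequences of ordinals are derived from a norm in~\cite{BCW}.

\begin{defi}
For a nontrivial positive braid~$b$ and $t\ge1$, let $b\{t\}$ be the largest positive braid~$c$ satisfying $c<b$ and $|c|<|b|+t$. The \emph{$\G$-sequence} from~$b$ is given by $b_0=b$ and $b_t=b_{t-1}\{t\}$. It ends if it reaches~$1$.
\end{defi}

If $b\in\BB n$, all candidates~$c$ lie in~$\BB n$. So they form a finite set, which contains~$1$, and $b\{t\}$ is well defined.

\begin{prop}
The $\G$-sequences starting in~$\BB3$ are the $\G_3$-sequences of~\cite{CDW}.
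\end{prop}

\begin{proof}
We recall from \cite[Sections 1 and~2]{CDW} that the nontrivial elements of~$\BB3$ correspond bijectively to the words $\cdots\s_1^{e_3}\s_2^{e_2}\s_1^{e_1}$ with exponents $(e_p,\dots,e_1)$ satisfying $e_p\ge1$ and $e_i\ge\min(i-1,2)$ for $i<p$. The braid order is the lexicographic order of these sequences, padded with zeros on the left. Given~$b$, let $r$ be the least $i<p$ with $e_i>\min(i-1,2)$, or $p$ if there is none. The $\G_3$-rule at step~$t$ subtracts~$1$ from~$e_r$ and, if $r\ge2$, adds~$t$ to~$e_{r-1}$. Let $c$ be the resulting braid.

If $r=1$, then $c$ is the immediate predecessor of~$b$, so $c=b\{t\}$. Let $r\ge2$. Then $c<b$ and $|c|=|b|+t-1$. Suppose $c<c'<b$, and let $e'_i$ be the exponents of~$c'$. We have $e'_i=e_i$ for $i>r$. The equality $e'_r=e_r$ would give $c'\ge b$, because the $e_i$ with $i<r$ are minimal. Hence $e'_r=e_r-1$ and $e'_{r-1}\ge e_{r-1}+t\ge1$, which forces $e'_i\ge e_i$ for $i<r-1$. So every exponent of~$c'$ is at least the corresponding exponent of~$c$, and $|c'|>|c|$. Thus $c=b\{t\}$.
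\end{proof}

\subsection{The strength of termination}

Being greedy, a $\G$-sequence stays above every descending sequence that starts below it and grows slowly enough.

\begin{proof}[Proof of Theorem~C]
The $\G$-sequence from~$b$ is descending and satisfies $\can{b_t}\le|b_t|\le|b|+t^2$. So, by Theorem~A applied to the square function, $\Tot(\Om_n)$ implies that it is finite for every $b\in\BB n$.

Conversely, let $f(t)=\lfloor\sqrt t\rfloor$. The system $\IS1$ refutes $\Slow^n_f$ for $3\le n\le\infty$, by taking $k=2$. By Theorem~A, it is enough to show, uniformly in finite~$n$, that the finiteness of the $\G$-sequences in~$\BB n$ implies $\WO^n_f$.

Given~$k$, put $l=n^2k+n^4$, and let $(b_t)$ be the $\G$-sequence from $\D_n^k\s_1^l$. Its first $l$~steps each remove one~$\s_1$, so $b_l=\D_n^k$. Let $c_0>\dots>c_{m-1}$ be $(k,f)$-simple in~$\BB n$. Then $c_0\le b_l$ and $|c_t|\le n^2(k+\sqrt t)\le l+t$. We claim that $b_{l+t}$ is defined and satisfies $c_t\le b_{l+t}$ for all $t<m$. Indeed, if $c_t<c_{t-1}\le b_{l+t-1}$, then $b_{l+t-1}\ne1$, so $|c_t|<|b_{l+t-1}|+l+t$. Thus $c_t$ is one of the candidates for~$b_{l+t}$, and the claim follows by induction. Hence $m$ is at most the length of~$(b_t)$, which depends only on $n$ and~$k$.
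\end{proof}

\subsection{Further questions}

The two bounds of Proposition~\ref{P:Counting} have polynomial factors of degree linear in~$k$, with different slopes. Is $N_n(k,\ell)$ of the exact order of $\ell^kD_{n-1}(\ell)$ for fixed $n$ and $k\ge1$? This holds for $n=3$ by the formula of~\cite{CDW}. One may also ask for the analogue of Theorem~A in the dual braid monoids, which have the same order types~\cite{Fro}.

\section*{Appendix: Ordinals and Hardy functions}

Ordinals below~$\varepsilon_0$ are coded by their Cantor normal forms. For $\alpha=\om^{\alpha_1}c_1+\dots+\om^{\alpha_p}c_p$ in normal form, the \emph{maximal coefficient} $\mc(\alpha)$ is the largest of the numbers $c_i$ and $\mc(\alpha_i)$, with $\mc(0)=0$. We use the same fundamental sequences as~\cite{CDW}: the last term of the normal form being displayed,
\[
(\gamma+1)[x]=\gamma,\qquad(\gamma+\om^{\eta+1})[x]=\gamma+\om^\eta x,\qquad(\gamma+\om^\lambda)[x]=\gamma+\om^{\lambda[x]}
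\]
for $\lambda$ a limit. The Hardy functions are given by $H_0(x)=x$ and $H_\alpha(x)=H_{\alpha[x]}(x+1)$ for $\alpha>0$.

The \emph{$x$-descent} of~$\alpha>0$ is the sequence $\alpha[x],\ \alpha[x][x+1],\dots$, continued until $0$ is reached. It has $T_\alpha(x)=H_\alpha(x)-x$ terms. Since $\mc(\beta[x])\le\max(\mc(\beta),x)$, its term of rank $j\ge0$ has maximal coefficient at most $\max(\mc(\alpha),x+j)$. The sentence $\Tot(\alpha)$ says that all descents of~$\alpha$ are finite.

Inside~$\IS1$, the inequality $m\le T_\alpha(x)$ stands for the primitive recursive statement that the descent has at least $m$~terms. Hence $H_\alpha^{-1}(x)=\min\{y\le x\mid H_\alpha(y)\ge x\}$ is a nondecreasing primitive recursive function. If $H_\alpha(y)$ is undefined, this function is bounded by~$y$. If $H_\alpha$ is total, it is unbounded, by $\Sigma_1$-collection.

We use the following classical results \cite{BCW,FaW}. The system $\IS1$ proves $\Tot(\alpha)$ if and only if $\alpha<\om^\om$, and $\IS2$ proves it if and only if $\alpha<\om^{\om^\om}$. For each primitive recursive~$g$ there is $d\ge1$ such that $\IS1$ proves $H_{\om^d}(x)>g(x)$ for all $x\ge d$.

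The next lemma is also standard. Its last part is Friedman's slowing-down argument; compare~\cite{FrS}.

\begin{lemmH}
The following are provable in~$\IS1$.

$(i)$ If $\alpha>\beta_0>\dots>\beta_{m-1}$ and $\mc(\beta_j)<x+j$ for all~$j$, then $m\le T_\alpha(x)$.

$(ii)$ If $\beta<\alpha$, then $\Tot(\alpha)$ implies $\Tot(\beta)$.

$(iii)$ Let $g$ be a fixed primitive recursive function, and $d$ a large enough constant depending on~$g$. Let $3\le n\le\infty$ and $k\ge d$. If $\Om_n>\alpha_0>\dots>\alpha_{m-1}$ and $\mc(\alpha_t)\le g(k+t)$ for all~$t$, then $m\le T_{\Om_n}(x)$ for every $x>\mc(\alpha_0)+k$.
\end{lemmH}

\begin{proof}
$(i)$ We first check that $\beta<\alpha$ and $\mc(\beta)<x$ imply $\beta\le\alpha[x]$, with strict inequality if $\alpha$ is a limit. Write $\alpha=\gamma+\om^\eta$. We may assume $\eta>0$ and $\beta=\gamma+\beta'$ with $\beta'<\om^\eta$. If $\eta=\eta'+1$, then $\beta'<\om^{\eta'}x$. If $\eta$ is a limit, then, by induction on the notation, all exponents of~$\beta'$ are below~$\eta[x]$, so $\beta'<\om^{\eta[x]}$.

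Induction on~$j$ now shows that the term of rank~$j$ of the $x$-descent of~$\alpha$ exists and is at least~$\beta_j$.

$(ii)$ Applying~$(i)$ to the $x$-descent of~$\beta$ gives $T_\beta(x)\le T_\alpha(x+\mc(\beta)+1)$.

$(iii)$ Choose $d\ge1$ with $T_{\om^d}(y)>g(y+1)$ for $y\ge d$. Replace each~$\alpha_t$ by the block of ordinals $\om^d\alpha_t+\beta$, where $\beta$ runs through the $(k+t)$-descent of~$\om^d$. As $\om^d\Om_n=\Om_n$, we obtain a descending sequence below~$\Om_n$, of length at least~$m$.

Consider its term of rank~$s$, and say it has rank~$j$ in block~$t$. Then $s\ge t+j$, so $\mc(\beta)\le k+s$. If $t\ge1$, block $t-1$ has more than $g(k+t)$ terms, so $\mc(\alpha_t)\le s$. Finally, $\mc(\om^d\alpha_t)\le\mc(\alpha_t)+d$. The term therefore has maximal coefficient at most $\mc(\alpha_0)+k+s<x+s$, and $(i)$ applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCW} W.~Buchholz, A.~Cichon and A.~Weiermann, \emph{A uniform approach to fundamental sequences and hierarchies}, Math. Logic Quart. \textbf{40} (1994), 273--286.

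\bibitem{Bur} S.~Burckel, \emph{The wellordering on positive braids}, J. Pure Appl. Algebra \textbf{120} (1997), 1--17.

\bibitem{CDW} L.~Carlucci, P.~Dehornoy and A.~Weiermann, \emph{Unprovability results involving braids}, Proc. London Math. Soc. \textbf{102} (2011), 159--192. Section numbers refer to arXiv:0711.3785.

\bibitem{Dfb} P.~Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. \textbf{345} (1994), 115--150.

\bibitem{Dhi} P.~Dehornoy, \emph{Combinatorics of normal sequences of braids}, J. Combin. Theory Ser.~A \textbf{114} (2007), 389--409.

\bibitem{Dho} P.~Dehornoy, \emph{Alternating normal forms for braids and locally Garside monoids}, J. Pure Appl. Algebra \textbf{212} (2008), 2413--2439.

\bibitem{Dsu} P.~Dehornoy, \emph{Laver's results and low-dimensional topology}, arXiv:1401.3302.

\bibitem{DDRW} P.~Dehornoy, with I.~Dynnikov, D.~Rolfsen and B.~Wiest, \emph{Ordering Braids}, Math. Surveys Monogr. 148, Amer. Math. Soc., 2008.

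\bibitem{ElM} E.~A.~El-Rifai and H.~R.~Morton, \emph{Algorithms for positive braids}, Quart. J. Math. Oxford \textbf{45} (1994), 479--497.

\bibitem{FaW} M.~Fairtlough and S.~S.~Wainer, \emph{Hierarchies of provably recursive functions}, in: Handbook of Proof Theory, North-Holland, 1998, 149--207.

\bibitem{FrS} H.~Friedman and M.~Sheard, \emph{Elementary descent recursion and proof theory}, Ann. Pure Appl. Logic \textbf{71} (1995), 1--45.

\bibitem{Fro} J.~Fromentin, \emph{The well-ordering of dual braid monoids}, arXiv:0712.3836.

\bibitem{JoP} D.~H.~J.~de~Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{Lve} R.~Laver, \emph{Braid group actions on left distributive structures, and well orderings in the braid groups}, J. Pure Appl. Algebra \textbf{108} (1996), 81--98.

\bibitem{ScS} S.~Schmitz and Ph.~Schnoebelen, \emph{Multiply-recursive upper bounds with Higman's Lemma}, in: ICALP 2011, Lecture Notes in Comput. Sci. 6756, Springer, 441--452; arXiv:1103.4399.

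\bibitem{Wei} A.~Weiermann, \emph{An application of graphical enumeration to PA}, J. Symbolic Logic \textbf{68} (2003), 5--16.

\bibitem{Wie} B.~Wiest, \emph{Dehornoy's ordering of the braid groups extends the subword ordering}, Pacific J. Math. \textbf{191} (1999), 183--188.

\end{thebibliography}

\end{document}
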